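\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\MM{\mathcal{M}}
\def\ZZ{\mathcal{Z}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\WW{\mathcal{W}}
\def\EE{\mathcal{E}}
\def\DD{\mathcal{D}}
\def\II{\mathcal{I}}
\def\dd{\mathfrak{d}}
\def\vp{\varphi}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Turnpike manifolds in nonlinear optimal control]{Turnpike manifolds in nonlinear optimal control: rates, sharpness, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
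The exponential turnpike theorem says that long optimal trajectories stay exponentially close to an optimal steady state. We determine what replaces it when the optimal regime is a compact manifold, such as a periodic orbit, a torus, a family of steady states, or a manifold carrying a chaotic flow. The control system is nonlinear and may be underactuated.

We first prove a pointwise estimate for the state, control, and costate. Besides the two usual boundary layers, it contains a term that depends only on the flow on the manifold, namely the cost of changing the phase.

Our main results show that this cost is the exact obstruction. Under a spectral gap condition, the strong stable and strong unstable manifolds of the Pontryagin system generate the two infinite-horizon value functions, and the remainder in the two-term expansion of the finite-horizon value is comparable to the cost of changing the phase, up to exponentially small errors. For isometric flows, the sharp turnpike rate is $1/T$, the phase drifts along a geodesic of an effective metric, and the third term of the expansion is explicit.

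It follows that the exponential turnpike inequality fails on every manifold of positive dimension whose flow has subexponential derivative growth, and holds whenever the flow is exponentially mixing. We also bound the loss of receding horizon control without terminal conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Optimal control problems of the form
\begin{equation}\label{ocp}
\text{minimize}\ \int_0^T\ell_0(x,u)\,dt,\qquad \dot x=f(x,u),\quad u\in U,\quad x(0)=x_0,\quad x(T)=x_1,
\end{equation}
with a long horizon $T$ arise in economic growth, process control, and mechanics. Their solutions tend to spend most of the time near a regime that is optimal in the long run, called the turnpike \cite{DSS58}. When this regime is a steady state, Tr\'elat and Zuazua \cite{TZ15} proved that the distance $\dd(t)$ of the state, control, and costate from it satisfies
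\begin{equation}\label{ET}
\dd(t)\le C\big(e^{-ct}+e^{-c(T-t)}\big),\qquad 0\le t\le T.
\end{equation}
The mechanism is that the steady state lifts to a hyperbolic equilibrium of the Pontryagin system; see also \cite{SZ21}, and \cite{DGSW14} for an approach through dissipativity. Inequality \eqref{ET} has since been extended to many stationary settings (see the survey \cite{TZ25} and, recently, \cite{BCST26,TZeZ26}).

The best regime, however, is often not a steady state. Periodic operation can outperform every equilibrium \cite{Co88}, and symmetries produce whole manifolds of optimal motions. The Pontryagin system then has center directions, and the hyperbolic argument no longer applies. For such sets, dissipativity gives integral and measure turnpike properties \cite{TZh18,ZGD17,FFOSW22}, which control the time spent away from the set but give no pointwise rate. Pointwise estimates are known when the neutral directions can be split off. This happens for linear-quadratic problems with periodic data \cite{TZZ18}, for symmetric problems that reduce to a steady state \cite{FMOW25}, for linear systems with an uncontrollable part \cite{SY26}, and for systems with monotone cyclic coordinates, where Tr\'elat \cite{Tr23} obtained an upper bound of order $1/T$. In the calculus of variations, the related Lax--Oleinik semigroup converges exponentially when the Aubry set consists of hyperbolic equilibria \cite{ISM09}, and at rate $1/T$ when it is a quasi-periodic torus of full dimension \cite{WY12}. As far as we know, it has remained open what becomes of \eqref{ET} for a nonlinear control system with a general turnpike manifold. We know of no sharp result even for an optimal periodic orbit of an autonomous underactuated system.

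This paper addresses that question. The key idea is taken from the work of Mou, Qi, Shen, and Yi \cite{MQSY} on the Freidlin--Wentzell quasi-potential, where a similar center direction appears. They leave the center dynamics aside, show that a strong invariant manifold is the graph of a gradient, and identify its generating function by a verification argument. Applied in both time directions, this idea separates the cost in \eqref{ocp} into two boundary terms and the cost of changing the phase along the manifold.

Subsection \ref{sub-main} contains the assumptions and results, Subsection \ref{sub-comments} explains the proofs, and Subsection \ref{sub-appl} outlines the applications.

\subsection{Setting and main results}\label{sub-main}

Let $f$ and $\ell_0$ be smooth on $\R^n\times\R^m$, and let $U\subset\R^m$ be compact. A \emph{trajectory} is a pair $(x,u)$ with $u$ measurable, $u\in U$, and $\dot x=f(x,u)$. It is \emph{optimal} if it solves \eqref{ocp} for its own endpoints. Solutions of problems with terminal costs or free endpoints are optimal in this sense.

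\medskip
\begin{itemize}
\item[\bf(H1)] There are a compact connected smooth submanifold $\MM\subset\R^n$ of dimension $\nu$ and a smooth map $\bar u:\MM\to\operatorname{int}U$ such that $b(y):=f(y,\bar u(y))$ is tangent to $\MM$. Put $\ZZ=\{(y,\bar u(y)):y\in\MM\}$. There are $\bar\ell\in\R$, $c_0>0$, and a smooth function $S$ such that $\ell:=\ell_0-\bar\ell-\nabla S\cdot f$ vanishes on $\ZZ$ and
\[
\ell\ge c_0\min\{1,\dist(\cdot,\ZZ)^2\}\quad\text{on }\R^n\times U.
\]
\end{itemize}
\medskip

This is strict dissipativity with respect to $\ZZ$. Since
\[
\int_0^T\ell_0=T\bar\ell+S(x_1)-S(x_0)+\int_0^T\ell,
\]
we work with $\ell$ and write $V_T(x_0,x_1)$ for the infimum of $\int_0^T\ell$. Let $\vp^t$ be the flow of $b$ on $\MM$. Let $F(y)$, $B(y)$, $R(y)$ be the values of $f_x$, $f_u$, $\ell_{uu}$ at $(y,\bar u(y))$.

\medskip
\begin{itemize}
\item[\bf(H2)] For each $y\in\MM$, the system $\dot\xi=F(\vp^ty)\xi+B(\vp^ty)w$ is controllable on $[0,1]$.
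\end{itemize}
\medskip

The length of this interval is only a choice of time unit. For a steady state, (H2) is the Kalman condition. Define the \emph{rephasing cost}
\[
e_T(y_0,y_1):=\min\Big\{\int_0^T|\dot\gamma-b(\gamma)|^2dt:\ \gamma:[0,T]\to\MM,\ \gamma(0)=y_0,\ \gamma(T)=y_1\Big\}
\]
and its maximum $\bar e(T):=\max_{\MM\times\MM}e_T$. It depends only on the flow on $\MM$. The function $\bar e$ is nonincreasing, because a path may begin by following the flow.

\medskip
\begin{itemize}
\item[\bf(H3)] $\bar e(T)\to0$ as $T\to\infty$.
\end{itemize}
\medskip

This plays the role of the equivalence class condition in \cite{MQSY}. It holds for every flow preserving a smooth volume (Proposition \ref{prop-e}).

A \emph{multiplier} of a trajectory is a pair $(p_0,p)\neq0$ with $p_0\in\{0,1\}$ such that $\dot p=-f_x^\top p+p_0\ell_x$ and $u(t)$ maximizes $p\cdot f(x,\cdot)-p_0\ell(x,\cdot)$ over $U$ for a.e.\ $t$. Every optimal trajectory has one, by the maximum principle. When $p_0=1$, the costate for $\ell_0$ is $p+\nabla S(x)$. We set
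\[
\dd(t):=\dist\big((x(t),u(t)),\ZZ\big)+|p(t)|.
\]
Pointwise statements about $u$ are understood after a modification on a null set.

\begin{thmx}[Turnpike estimate]\label{thm-A}
Assume {\bf(H1)}--{\bf(H3)}. There are a neighborhood $\OO_1$ of $\MM$ and $T_1,C,c>0$ such that the following hold.
\begin{enumerate}
\item If $x_0,x_1\in\OO_1$ and $T\ge T_1$, then optimal trajectories exist, all their multipliers have $p_0=1$, and
\begin{equation}\label{est-A}
\dd(t)\le C\Big(e^{-ct}+e^{-c(T-t)}+\sqrt{\bar e(T/3)}\Big),\qquad 0\le t\le T.
\end{equation}
\item For each $K>0$ there are $C_K,T_K>0$ such that \eqref{est-A} holds on $[T_K,T-T_K]$, with $C_K$ in place of $C$, for every optimal trajectory with $T\ge6T_K$ and $\int_0^T\ell\le K$.
\end{enumerate}
\end{thmx}

Part (2) is global. Its cost bound holds whenever $x_0$ can be steered to $\MM$, and $x_1$ reached from $\MM$, in bounded time and at bounded cost.

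To show that the rephasing cost is the true obstruction, we use the Hamiltonian
\[
H(x,p):=\max_{u\in U}\{p\cdot f(x,u)-\ell(x,u)\}.
\]
Near $\MM\times\{0\}$, it is smooth and the maximum is attained at a unique point $u^*(x,p)$. The set $\MM\times\{0\}$ is invariant for
\begin{equation}\label{ham}
\dot x=H_p(x,p),\qquad\dot p=-H_x(x,p).
\end{equation}
The linearization of \eqref{ham} induces a linear flow on the bundle
\[
\TT:=\{(\xi,q):q\perp T\MM\}\big/(T\MM\times\{0\}).
\]
This is the optimality system of the linear-quadratic problem transverse to $\MM$, and it is always hyperbolic (Lemma \ref{lem-hyp}). Let $\beta>0$ be a rate of contraction and expansion for it.

\medskip
\begin{itemize}
\item[\bf(H4)] $\|D\vp^t|_{T\MM}\|\le Ce^{\beta_0|t|}$ for all $t\in\R$, where $0<8\beta_0<\beta$.
\end{itemize}
\medskip

We call $\vp^t$ \emph{subexponential} if such a bound holds for every $\beta_0>0$. In that case (H4) is automatic. Write $d(x)=\dist(x,\MM)$.

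\begin{thmx}[Infinite-horizon value functions]\label{thm-B}
Assume {\bf(H1)}, {\bf(H2)}, and {\bf(H4)}. On a neighborhood $\OO$ of $\MM$ there are $W^\pm\in C^3(\OO)$ and retractions $\pi^\pm\in C^2(\OO;\MM)$ with the following properties. Put $u^\pm=u^*(x,\mp\nabla W^\pm)$ and $v^\pm=f(x,u^\pm)$.
\begin{enumerate}
\item $H(x,\mp\nabla W^\pm)=0$, $W^\pm\asymp d^2$, and $D\pi^\pm\,v^\pm=b\circ\pi^\pm$.
\item For $x$ near $\MM$, $W^+(x)$ is the minimum of $\int_0^\infty\ell$ over trajectories starting at $x$. The only minimizer is the orbit of $v^+$, and it approaches $\vp^t\pi^+(x)$ exponentially fast.
\item The same holds for $W^-,v^-,\pi^-$ and trajectories on $(-\infty,0]$ ending at $x$.
\end{enumerate}
\end{thmx}

Thus $\pi^+(x_0)$ is the phase at which it is cheapest to join the turnpike, and $\pi^-(x_1)$ is the phase at which it is cheapest to leave it. For an optimal trajectory, define
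\begin{align*}
\EE_T&:=V_T(x_0,x_1)-W^+(x_0)-W^-(x_1),\\
\DD_T&:=\int_0^{T/2}|u-u^+(x)|^2dt+\int_{T/2}^T|u-u^-(x)|^2dt.
\end{align*}
The first quantity is the remainder in the two-term expansion of the value; for steady states this expansion is studied in \cite{ATZ}. The second measures the deviation from the infinite-horizon feedback laws.

\begin{thmx}[Sharpness]\label{thm-C}
Assume {\bf(H1)}--{\bf(H4)}. After shrinking $\OO_1$ and enlarging $T_1$, the following holds for $x_0,x_1\in\OO_1$ and $T\ge T_1$. With $e_T=e_T(\pi^+x_0,\pi^-x_1)$, both $X=\EE_T$ and $X=\DD_T$ satisfy
\[
C^{-1}e_T-Ce^{-cT}\le X\le Ce_T+Ce^{-cT}.
\]
\end{thmx}

We call $\vp^t$ \emph{isometric} if it preserves a smooth Riemannian metric on $\MM$. This covers periodic orbits, quasi-periodic tori, manifolds of steady states, and relative equilibria of compact symmetry groups. Then (H3) and (H4) hold automatically. Set $N=BR^{-1}B^\top$ and $G=D\pi^+N(D\pi^+)^\top$ on $\MM$, and define
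\begin{equation}\label{def-G}
G_t(y):=D\vp^t(y)^{-1}G(\vp^ty)D\vp^t(y)^{-\top},\qquad\bar G(y):=\lim_{L\to\infty}\frac1L\int_0^LG_t(y)\,dt.
\end{equation}
We will see that $\bar G$ is positive definite on $T^*\MM$. Let $\rho$ be the distance of the invariant metric $\bar G^{-1}$, and put $\rho_T:=\rho(\vp^T\pi^+x_0,\pi^-x_1)$.

\begin{thmx}[Isometric turnpikes]\label{thm-D}
Assume {\bf(H1)} and {\bf(H2)}, and let $\vp^t$ be isometric. Then both parts of Theorem \ref{thm-A} hold with $\sqrt{\bar e(T/3)}$ replaced by $1/T$. Moreover, the following hold as $T\to\infty$, uniformly in $x_0,x_1\in\OO_1$.
\begin{enumerate}
\item $\displaystyle V_T(x_0,x_1)=W^+(x_0)+W^-(x_1)+\frac{\rho_T^2}{2T}+o\Big(\frac1T\Big)$.
\item Along optimal trajectories, the paths $z_T(s):=\vp^{-sT}\pi^+(x(sT))$ are relatively compact in $C_{\rm loc}([0,1);\MM)$. Every limit is a minimizing geodesic of $\rho$ with constant speed.
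\item $\displaystyle\max_{T/3\le t\le2T/3}\dist\big((x(t),u(t)),\ZZ\big)\ge\frac{c\rho_T-o(1)}{T}$.
\end{enumerate}
\end{thmx}

The next result says when the classical inequality survives.

\begin{corx}\label{cor-E}
Assume {\bf(H1)} and {\bf(H2)}, and let $\nu\ge1$.
\begin{enumerate}
\item If $\vp^t$ is exponentially mixing for a smooth invariant volume, then \eqref{ET} holds for all $x_0,x_1\in\OO_1$ and $T\ge T_1$.
\item If {\bf(H3)} holds and $\vp^t$ is subexponential, then there are no $C,c>0$ for which \eqref{ET} holds for all $x_0,x_1\in\MM$ and all large $T$.
\item Under {\bf(H3)} and {\bf(H4)}, $\sup_{\OO_1\times\OO_1}|\EE_T|$ decays exponentially if and only if $\bar e(T)$ does.
\end{enumerate}
\end{corx}

\begin{rem}
\begin{enumerate}
\item Every smooth flow on a compact connected manifold occurs in a problem satisfying (H1), (H2), and (H4). Embed the manifold, extend $b$, and take $f=b+u$, $U$ a ball, and $\ell_0=\frac12|u|^2+\frac12\omega^2\chi$. Here $\chi=d^2$ near $\MM$, and $\chi$ is bounded below by a positive constant elsewhere. In the variables $(\omega\xi,q)$, the flow on $\TT$ is a bounded perturbation of a flow with rates $\pm\omega$. So (H4) holds for large $\omega$.
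\item The constant $8$ in (H4) is not optimized. We do not treat noncompact turnpikes or constraints that are active on $\ZZ$. We also do not know whether \eqref{ET} itself forces $\bar e$ to decay exponentially when $\vp^t$ is not subexponential.
\end{enumerate}
\end{rem}

\subsection{Comments on the proofs}\label{sub-comments}

\noindent{\bf On Theorem \ref{thm-A}.} We compare an optimal arc with a competitor that follows a cheap path on $\MM$. This gives a differential inequality for the cost of the middle part of the arc. Such comparisons are standard for steady states (see e.g.\ \cite{DGSW14}); what is new is that the rephasing cost enters as a source term. Observability then turns the integral bound into a pointwise one.

\medskip
\noindent{\bf On Theorem \ref{thm-B}.} For an equilibrium, the stable manifold method goes back to Lukes \cite{Lu69} in control theory and to Day and Darden \cite{DD85} for the quasi-potential. We follow the scheme of \cite{MQSY} for manifolds: construct a strong invariant manifold, prove that it is a Lagrangian graph, and verify optimality without studying the center directions. In \cite{MQSY} the linearization is triangular and the noise is nondegenerate, so the strong direction is given by an explicit Gramian. Here the running cost couples the state to the costate, and $N$ may be degenerate. We therefore use the monotonicity of $q\cdot\xi$ in place of the Gramian. An exponential rescaling, in the spirit of Irwin \cite{Ir80}, reduces the construction to the usual theorem on normally hyperbolic manifolds.

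\medskip
\noindent{\bf On Theorems \ref{thm-C} and \ref{thm-D}.} The functions $W^\pm$ give two exact identities for the cost of any trajectory near $\MM$. We use one on the first half of the time interval and the other on the second half. The boundary layers cancel exactly, and what remains is comparable to $\DD_T$. The maps $\pi^\pm$ convert this remainder into a path on $\MM$, and conversely. In the isometric case, $W^+$ and $\pi^+$ also define a norm in which the shifted costate $p+\nabla W^+$ is almost monotone. This improves the rate from $T^{-1/2}$ to $T^{-1}$, and averaging gives the constant.

\subsection{Applications}\label{sub-appl}

Besides Corollary \ref{cor-E}, we obtain an explicit three-term expansion of the value near an optimal periodic orbit. We also show that receding horizon control with horizon $T$ and no terminal conditions loses at most $O(T^{-2})$ in average cost on an isometric turnpike.

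\subsection{Plan of the paper}

Section \ref{sec-est} proves Theorem \ref{thm-A}, and Section \ref{sec-HJ} proves Theorem \ref{thm-B}. Theorems \ref{thm-C} and \ref{thm-D} are proved in Section \ref{sec-sharp}. Section \ref{sec-appl} contains the applications, and Appendix \ref{app} states the two results from hyperbolic dynamics that we use.

\section{\bf The turnpike estimate}\label{sec-est}

We assume (H1) and (H2) from now on. The letters $C,c$ denote positive constants that depend only on the data and may change from line to line. Fix a compact tubular neighborhood of $\MM$, with nearest point projection $\Pi$. For $x$ in this tube and $u\in U$, (H1) gives
\begin{equation}\label{ell}
\ell(x,u)\asymp\dist((x,u),\ZZ)^2\asymp d(x)^2+|u-\bar u(\Pi x)|^2,\qquad|\nabla\ell(x,u)|\le C\dist((x,u),\ZZ).
\end{equation}
In particular $R>0$. For $(x,p)$ near $\MM\times\{0\}$, the function $\ell(x,\cdot)-p\cdot f(x,\cdot)$ is uniformly convex on a fixed small ball around $\bar u(\Pi x)$. On the rest of $U$ it exceeds its minimum by a fixed amount. By the implicit function theorem, $u^*$ and $H$ are smooth there, $u^*(y,0)=\bar u(y)$ on $\MM$, and
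\begin{equation}\label{legendre}
\ell(x,u)-p\cdot f(x,u)+H(x,p)\asymp|u-u^*(x,p)|^2,\qquad u\in U.
\end{equation}

\subsection{Multipliers and steering}

\begin{lem}\label{lem-small}
There is $\delta_0>0$ with the following property. Let $(x,u)$ be a trajectory on an interval $I$ of length one with $\varepsilon^2:=\int_I\ell\le\delta_0^2$.
\begin{enumerate}
\item Some orbit $y(t)$ of $\vp^t$ satisfies $\sup_I|x-y|+\|u-\bar u(y)\|_{L^2(I)}\le C\varepsilon$.
\item Every multiplier has $p_0=1$. On $I$ we have $u=u^*(x,p)$, the pair $(x,p)$ solves \eqref{ham}, and $\dd\le C\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Some $t_0\in I$ has $d(x(t_0))\le C\varepsilon$. Since $f$ is bounded on the tube, crossing its outer half costs a fixed positive amount. So $x$ stays in the tube if $\delta_0$ is small. By \eqref{ell}, $\|u-\bar u(\Pi x)\|_{L^2(I)}\le C\varepsilon$. Gronwall's inequality gives the claim with $y(t)=\vp^{t-t_0}\Pi x(t_0)$.

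(2) Let $M=\sup_I|p|$ and $r=|x-y|+|u-\bar u(y)|$. We claim that, almost everywhere on $I$,
\begin{equation}\label{obs-data}
|\dot p+F(y)^\top p|+|B(y)^\top p|\le C(M+p_0)\,r.
\end{equation}
The first term is bounded by the adjoint equation and \eqref{ell}. If $u(t)$ is interior to $U$, the maximum condition gives $f_u^\top p=p_0\ell_u$, which bounds the second term. If $u(t)\in\partial U$, then $r\ge c$ and the bound is trivial.

By (H2) and compactness of $\MM$, every absolutely continuous $q$ satisfies
\[
\sup_I|q|\le C\big(\|\dot q+F(y)^\top q\|_{L^2(I)}+\|B(y)^\top q\|_{L^2(I)}\big).
\]
Hence $M\le C(M+p_0)\varepsilon$, so $M\le Cp_0\varepsilon$ for small $\delta_0$. If $p_0=0$, then $p$ vanishes on $I$, and hence everywhere, which is excluded. Thus $p_0=1$ and $|p|\le C\varepsilon$. The maximum condition now gives $u=u^*(x,p)$, and the remaining claims follow.
\end{proof}

\begin{lem}\label{lem-steer}
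Let $k$ be a $C^1$ feedback near $\MM$ with $k=\bar u$ on $\MM$, and let $\psi^t$ be the flow of $f(x,k(x))$. Suppose that $\tau\in[1,3]$, that $a$ is close to $\MM$, and that $a'$ is close to $\psi^\tau a$. Then there is a trajectory from $a$ to $a'$ in time $\tau$ with $\sup|u-k(x)|\le C|a'-\psi^\tau a|$.
\end{lem}

\begin{proof}
Use controls $u=k(x)+w$ with $w$ small in $L^\infty$; they take values in $U$. The endpoint $x(\tau)$ is a $C^1$ function of $(a,w)$. At $a\in\MM$ and $w=0$, its derivative in $w$ is onto, by (H2) and the invariance of controllability under feedback. The implicit function theorem and compactness give the claim.
\end{proof}

Taking $k=\bar u\circ\Pi$ and using \eqref{ell}, we obtain for $y\in\MM$ and $\tau\in[1,3]$
\begin{equation}\label{link}
V_\tau(a,a')\le C\big(|a-y|^2+|a'-\vp^\tau y|^2\big)
\end{equation}
whenever the right side is small. For a path $\gamma$ in $\MM$, Gronwall's inequality gives
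\begin{equation}\label{discr}
|\gamma(t+\tau)-\vp^\tau\gamma(t)|^2\le C\int_t^{t+\tau}|\dot\gamma-b(\gamma)|^2,\qquad 0\le\tau\le3.
\end{equation}
Conversely, let $\gamma$ go from $y_0$ to $y_1$ with small jumps $h_j\in\R^n$ at times at least one unit apart. Then
\begin{equation}\label{jumps}
e_T(y_0,y_1)\le C\Big(\int_0^T|\dot\gamma-b(\gamma)|^2+\sum_j|h_j|^2\Big).
\end{equation}
Indeed, each jump is removed by replacing $\gamma$ on an adjacent interval of length $1/2$ with $\Pi(\gamma\pm\chi h_j)$, where $\chi$ is affine with end values $0$ and $1$.

\subsection{Proof of Theorem \ref{thm-A}}

\noindent{\bf Step 1.} We bound the value and prove existence. Divide $[0,T]$ into intervals with lengths in $[1,3]$, and let $\gamma$ realize $e_T(\Pi x_0,\Pi x_1)$. Join $x_0$, the values of $\gamma$ at the interior nodes, and $x_1$ by means of \eqref{link}. By \eqref{discr},
\begin{equation}\label{Vbound}
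V_T(x_0,x_1)\le C\big(d(x_0)^2+d(x_1)^2+\bar e(T)\big)
\end{equation}
whenever $T\ge1$ and the right side is small. By (H3), we can make $V_T$ as small as we wish by choosing $\OO_1$ small and $T_1$ large. Lemma \ref{lem-small} then confines minimizing sequences to a small neighborhood of $\MM$.

By Filippov's theorem \cite{Ce83}, the relaxed problem has a minimizer, whose control is a finite convex combination $\sum_i\lambda_i(t)\delta_{u_i(t)}$. The maximum condition holds for each $u_i$ with $\lambda_i>0$. The proof of Lemma \ref{lem-small} applies after averaging \eqref{obs-data} with the weights $\lambda_i$. So $p_0=1$, $p$ is small, and all these $u_i$ equal $u^*(x,p)$. The minimizer is therefore an ordinary trajectory.

\medskip
\noindent{\bf Step 2.} We prove (1). For an optimal trajectory, put $J(t)=\int_t^{T-t}\ell$. Subarcs are optimal and their endpoints are close to $\MM$. So \eqref{Vbound} and \eqref{ell} give, for a.e.\ $t\le T/4$,
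\[
J(t)\le C\big(d(x(t))^2+d(x(T-t))^2+\bar e(T/2)\big)\le-CJ'(t)+C\bar e(T/2).
\]
We integrate this inequality, and use that $J$ is nonincreasing for $t\ge T/4$. This yields
\begin{equation}\label{Jbound}
J(t)\le C\big(e^{-ct}+\bar e(T/2)\big),\qquad0\le t\le T/2.
\end{equation}
Each $t\in[0,T]$ lies in a unit interval inside $[s,T-s]$, where $s=\min\{t,T-t,T/2-1\}$. Lemma \ref{lem-small} gives \eqref{est-A}, even with $\bar e(T/2)$ in place of $\bar e(T/3)$.

\medskip
\noindent{\bf Step 3.} We prove (2). Outside $\OO_1$ we have $\ell\ge c$. So for $T_K$ large there are $t_0\le T_K$ and $t_1\ge T-T_K$ with $x(t_0),x(t_1)\in\OO_1$. Apply Step 2 on $[t_0,t_1]$, whose length is at least $2T/3$. \qed

\section{\bf Pontryagin dynamics and smooth solutions of the Bellman equation}\label{sec-HJ}

This section proves Theorem \ref{thm-B}. Assumption (H3) is not used.

\subsection{Transverse hyperbolicity}

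On $\MM\times\{0\}$ we have $H=0$, $H_x=0$, and $H_p=b$. The linearization of \eqref{ham} along $(\vp^ty,0)$ is
\begin{equation}\label{lin}
\dot\xi=A\xi+Nq,\qquad\dot q=Q\xi-A^\top q,
\end{equation}
where $A=F+Bu^*_x$, $N=BR^{-1}B^\top$, and $Q=-H_{xx}$. Since $-H(x,0)=\min_u\ell(x,u)\asymp d(x)^2$, the matrix $Q$ is nonnegative with kernel $T\MM$. Every solution satisfies
\begin{equation}\label{mono}
\frac{d}{dt}(q\cdot\xi)=\xi\cdot Q\xi+q\cdot Nq.
\end{equation}

For $\xi'\in T_y\MM$, the pair $(D\vp^t\xi',0)$ solves \eqref{lin}. So \eqref{lin} induces a linear flow $\Psi^t$ on $E:=\R^{2n}/(T\MM\times\{0\})$. The symplectic form is preserved, so $q(t)\cdot D\vp^t\xi'$ is constant. Hence $\TT\subset E$ is invariant, and the flow on $E/\TT\cong T^*\MM$ is $(D\vp^t)^{-\top}$.

\begin{lem}\label{lem-hyp}
Every solution of \eqref{lin} satisfies
\begin{equation}\label{coerc}
\int_0^1(\xi\cdot Q\xi+q\cdot Nq)\,dt\ge c\big(|q(0)|^2+\dist(\xi(0),T_y\MM)^2\big).
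\end{equation}
The flow on $\TT$ is hyperbolic, with stable and unstable bundles $\TT^s,\TT^u$ of rank $n-\nu$.
\end{lem}

\begin{proof}
The integral defines a continuous nonnegative quadratic form on $E$. If it vanishes, then $Q\xi=0$ and $B^\top q=0$ on $[0,1]$. It follows that $\dot q=-F^\top q$, so $q=0$ by (H2), and $\xi\in T\MM$. Thus the form is positive definite, and compactness gives \eqref{coerc}.

The form $q\cdot\xi$ is well defined on $\TT$, where it is nondegenerate of signature $(n-\nu,n-\nu)$. By \eqref{mono} and \eqref{coerc}, Theorem \ref{app-form} applies.
\end{proof}

Now assume (H4). Put $\kappa=\beta/2$ and fix $\alpha\in(3\beta_0,\kappa-\beta_0)$.

\begin{lem}\label{lem-shift}
The flow $e^{\kappa t}\Psi^t$ on $E$ is hyperbolic with rate $\alpha$, and its stable bundle is $\TT^s$.
\end{lem}

\begin{proof}
This flow contracts $\TT^s$ at rate $\kappa$. It expands $\TT^u$ at rate $3\kappa$ and $E/\TT$ at rate $\kappa-\beta_0$. By variation of constants, it expands $E/\TT^s$ at rate $\alpha$.

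In the splitting of $E$ into $\TT^s$ and its orthogonal complement, the flow has the triangular form $\dot\zeta=A_1\zeta+A_{12}\chi$, $\dot\chi=A_2\chi$, with $A_{12}$ bounded. Let $\Psi_1,\Psi_2$ be the diagonal propagators. The graph of
\[
\chi\mapsto\int_{-\infty}^0\Psi_1(0,s)A_{12}(s)\Psi_2(s,0)\chi\,ds
\]
is a continuous invariant complement of $\TT^s$, and it is expanded at rate $\alpha$.
\end{proof}

\subsection{The strong stable manifold}

\begin{prop}\label{prop-W}
There are $W^+\in C^3$ and $\pi^+\in C^2$, defined near $\MM$, such that $H(x,-\nabla W^+)=0$ and $W^+\asymp d^2$. For some $\alpha'>\beta_0$, the solution of \eqref{ham} starting at $(x,-\nabla W^+(x))$ is within $Ce^{-\alpha't}$ of $(\vp^t\pi^+(x),0)$ for all $t\ge0$.
\end{prop}

\begin{proof}
{\bf Step 1.} We construct an $n$-dimensional manifold of decaying solutions. Identify $E$ with the orthogonal normal bundle of $\MM\times\{0\}$, and write nearby points as $(y,0)+z$ with $z\in E_y$. In a local trivialization, \eqref{ham} reads $\dot y=g(y,z)$, $\dot z=h(y,z)$, with $h(y,0)=0$. Add the equation $\dot\lambda=-\kappa\lambda$ and substitute $z=\lambda Z$. This gives
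\[
\dot y=g(y,\lambda Z),\qquad\dot Z=\kappa Z+\lambda^{-1}h(y,\lambda Z),\qquad\dot\lambda=-\kappa\lambda,
\]
which extends to a smooth vector field near $\Lambda:=\{Z=0,\lambda=0\}$ in $E\times\R$.

Along $\Lambda\cong\MM$, the linearization is the direct sum of $D\vp^t$, $e^{\kappa t}\Psi^t$, and $e^{-\kappa t}$. By Lemma \ref{lem-shift} and Theorem \ref{app-nhim}, $\Lambda$ has a $C^2$ local stable manifold $\widehat\WW$ of dimension $n+1$, with a $C^2$ asymptotic phase. It contains all points with $Z=0$ and $\lambda$ small. It is transverse to $\{\lambda=\lambda_0\}$ for small $\lambda_0>0$, because $\dot\lambda\ne0$ there. Set
\[
\WW:=\{(y,0)+\lambda_0Z:(y,Z,\lambda_0)\in\widehat\WW\}.
\]
This is an $n$-dimensional $C^2$ manifold containing $\MM\times\{0\}$. The solution of \eqref{ham} starting on it is $(y(t),0)+\lambda_0e^{-\kappa t}Z(t)$. It converges to an orbit in $\MM\times\{0\}$ at some rate $\alpha'>\beta_0$. In particular $H=0$ on $\WW$.

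\medskip
{\bf Step 2.} We show that $\WW$ is Lagrangian. Fix $\beta_1\in(\beta_0,\kappa/2)$. Along $\Lambda$, vectors tangent to $\widehat\WW$ grow at most like $Ce^{\beta_0t}$. By continuity they grow at most like $Ce^{\beta_1t}$ on all of $\widehat\WW$, once this manifold is taken small enough. So the linearized flow of \eqref{ham} carries a vector tangent to $\WW$ to $(\delta x,\delta p)$ with
\begin{equation}\label{tangent}
|\delta x(t)|\le Ce^{\beta_1t},\qquad|\delta p(t)|\le Ce^{(\beta_1-\kappa)t}.
\end{equation}
The symplectic product of two such vectors is constant in time and is $O(e^{(2\beta_1-\kappa)t})$. Hence it vanishes.

\medskip
{\bf Step 3.} We show that $\WW$ is a graph near $\MM\times\{0\}$. Let $(\xi,q)$ solve \eqref{lin} with initial value tangent to $\WW$ at $(y,0)$. By \eqref{tangent}, $q\cdot\xi\to0$. So \eqref{mono} and \eqref{coerc} give
\begin{equation}\label{graph}
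-q(0)\cdot\xi(0)\ge c\big(|q(0)|^2+\dist(\xi(0),T_y\MM)^2\big).
\end{equation}
Thus $\xi(0)=0$ forces $q(0)=0$. The projection $\WW\to\R^n$ is therefore a local diffeomorphism along $\MM\times\{0\}$, where it is also injective. By compactness, a neighborhood of $\MM\times\{0\}$ in $\WW$ is the graph of a $C^2$ one-form over a tubular neighborhood of $\MM$.

This form is closed by Step 2, and it vanishes on $\MM$. So it equals $-dW^+$ for a $C^3$ function $W^+$ that vanishes on $\MM$. By \eqref{graph}, the Hessian of $W^+$ is positive in the normal directions, and hence $W^+\asymp d^2$. Finally, let $\pi^+(x)$ be the asymptotic phase of the point of $\widehat\WW$ corresponding to $(x,-\nabla W^+(x))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}

Replacing $f$ by $-f$ preserves the assumptions and gives $W^-$ and $\pi^-$. By \eqref{legendre} and the equations $H(x,\mp\nabla W^\pm)=0$, every trajectory in $\OO$ satisfies
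\begin{equation}\label{verif}
\Delta^\pm:=\ell(x,u)\pm\frac{d}{dt}W^\pm(x)\asymp|u-u^\pm(x)|^2.
\end{equation}
Since $\ell\ge cW^+$, it follows that
\begin{equation}\label{decay}
\frac{d}{dt}W^+(x)\le-cW^+(x)+\Delta^+.
\end{equation}
So small sublevel sets of $W^+$ are forward invariant under the flow $\psi^t$ of $v^+$. Because $W^+$ solves the Hamilton--Jacobi equation, $(\psi^tx,-\nabla W^+(\psi^tx))$ solves \eqref{ham}. Therefore $|\psi^tx-\vp^t\pi^+(x)|\le Ce^{-\alpha't}$.

By (H4), two distinct orbits in $\MM$ cannot approach each other at a rate $\alpha'>\beta_0$. So this estimate characterizes $\pi^+(x)$. Consequently $\pi^+$ is the identity on $\MM$ and $\pi^+\circ\psi^t=\vp^t\circ\pi^+$. This proves (1).

For (2), the orbit of $v^+$ has cost $W^+(x)$ by \eqref{verif}. Consider any trajectory from $x$ with no larger cost. If $x$ is close to $\MM$, Lemma \ref{lem-small} shows that it stays in $\OO$ and converges to $\MM$. By \eqref{verif}, its cost is $W^+(x)+\int_0^\infty\Delta^+$. So $u=u^+(x)$ almost everywhere. Part (3) follows by time reversal. \qed

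\section{\bf Sharp rates}\label{sec-sharp}

We take $\OO_1$ so small and $T_1$ so large that optimal trajectories, and the competitors built below, stay in $\OO$. We often use that $|x-\pi^\pm(x)|+|u^\pm(x)-\bar u(\Pi x)|\le Cd(x)$. By Theorem \ref{thm-B}(1), the phases $\gamma^\pm=\pi^\pm(x)$ of a trajectory satisfy
\begin{equation}\label{phase}
\dot\gamma^\pm-b(\gamma^\pm)=D\pi^\pm(x)\big[f(x,u)-f(x,u^\pm(x))\big]=O(|u-u^\pm(x)|).
\end{equation}

\subsection{Proof of Theorem \ref{thm-C}}

\noindent{\bf Step 1.} We compare $\EE_T$ with $\DD_T$. For an optimal trajectory, put $\II^+(t)=\int_0^t\Delta^+$ and $\II^-(t)=\int_t^T\Delta^-$. By \eqref{verif}, for $0\le t\le t'\le T$,
\begin{equation}\label{split}
\EE_T=\II^+(t)+\II^-(t')+\int_t^{t'}\ell-W^+(x(t))-W^-(x(t')).
\end{equation}
Take $t'=T-t$ and recall that $J(t)=\int_t^{T-t}\ell$. Since $\II^\pm\ge0$ and $\ell\ge cW^\pm$, we get $J\le\EE_T-c^{-1}J'$. Also $J(0)-\EE_T=W^+(x_0)+W^-(x_1)$. Hence
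\[
J(t)\le\EE_T+e^{-ct}\big(W^+(x_0)+W^-(x_1)\big).
\]
Applying this at $t=T/2-1$, together with Lemma \ref{lem-small}, gives
\begin{equation}\label{mid}
d(x(T/2))^2\le C\EE_T+C'e^{-cT}.
\end{equation}
Now use \eqref{split} with $t=t'=T/2$, where $\II^++\II^-\asymp\DD_T$. We obtain
\begin{equation}\label{ED}
\EE_T\le C\DD_T,\qquad\DD_T\le C\EE_T+C'e^{-cT}.
\end{equation}

\medskip
\noindent{\bf Step 2.} We prove the lower bounds. Follow $\gamma^+$ on $[0,T/2]$ and $\gamma^-$ on $[T/2,T]$. This path goes from $\pi^+x_0$ to $\pi^-x_1$, with one jump of size at most $Cd(x(T/2))$. By \eqref{jumps}, \eqref{phase}, \eqref{mid}, and \eqref{ED},
\[
e_T\le C\big(\DD_T+d(x(T/2))^2\big)\le C\EE_T+C'e^{-cT}.
\]
The lower bound for $\DD_T$ follows from \eqref{ED}.

\medskip
\noindent{\bf Step 3.} We prove the upper bounds. Let $\gamma$ realize $e_T$, and put $\delta_j=|\gamma(j+1)-\vp^1\gamma(j)|$. By \eqref{discr}, $\sum_j\delta_j^2\le Ce_T$, which is small by (H3). Let $j_*=\lfloor(T-1)/2\rfloor$.

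Starting from $a_0=x_0$, we choose points $a_j$ with $\pi^+(a_j)=\gamma(j)$ for $j\le j_*$. Given $a_j$, we have $\pi^+(\psi^1a_j)=\vp^1\gamma(j)$. Since $\pi^+$ is a submersion near $\MM$, there is $a_{j+1}$ with $\pi^+(a_{j+1})=\gamma(j+1)$ and $|a_{j+1}-\psi^1a_j|\le C\delta_j$. Lemma \ref{lem-steer} with $k=u^+$ joins $a_j$ to $a_{j+1}$ in unit time, with $\int\Delta^+\le C\delta_j^2$. By \eqref{decay},
\[
W^+(a_{j+1})\le e^{-c}W^+(a_j)+C\delta_j^2.
\]
So the points remain close to $\MM$, and the construction continues. The resulting arc has cost at most $W^+(x_0)+Ce_T$ by \eqref{verif}. Its endpoint satisfies $|a_{j_*}-\gamma(j_*)|^2\le C(e_T+e^{-cT})$.

The time-reversed construction gives an arc on $[T-j_*,T]$ that ends at $x_1$ and has cost at most $W^-(x_1)+Ce_T$. Its initial point satisfies the same bound relative to $\gamma(T-j_*)$. The remaining gap has length in $[1,3]$. By \eqref{link} and \eqref{discr}, it can be closed at cost $C(e_T+e^{-cT})$. Thus $\EE_T\le C(e_T+e^{-cT})$, and \eqref{ED} gives the bound for $\DD_T$. \qed

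\subsection{The shifted costate}

Along an optimal trajectory, put $P=p+\nabla W^+(x)$. Then $(x,P)$ solves the Hamiltonian system of $\tilde H(x,P)=H(x,P-\nabla W^+(x))$. Since $\tilde H(x,0)=0$ and $\tilde H_P(x,0)=v^+(x)$, Taylor expansion in $P$ gives
\begin{equation}\label{P}
\dot P=-Dv^+(x)^\top P+O(|P|^2).
\end{equation}
Moreover, $u=u^*(x,p)$ implies
\begin{equation}\label{uP}
|u-u^+(x)|\le C|P|\le C\dd.
\end{equation}
Given a smooth metric $g$ on $\MM$, define a quadratic form on $\R^n$ by
\begin{equation}\label{norm}
\mathfrak g_y(\xi):=|D\pi^+(y)\xi|_g^2+\xi\cdot\nabla^2W^+(y)\xi,\qquad y\in\MM.
\end{equation}
It is positive definite and $C^1$ in $y$. The second term does not increase under $D\psi^t(y)$ for $t\ge0$, because $W^+\circ\psi^t\le W^+$. The first term evolves by $D\vp^t$, because $\pi^+\circ\psi^t=\vp^t\circ\pi^+$.

\subsection{Proof of Theorem \ref{thm-D}}

Let $g$ be an invariant metric. Writing paths as $\gamma(t)=\vp^tz(t)$, we see that
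\begin{equation}\label{e-iso}
e_T(y_0,y_1)\asymp\dist_g(\vp^Ty_0,y_1)^2/T.
\end{equation}
So (H3) holds and $\bar e(T)\le C/T$.

\medskip
\noindent{\bf Step 1.} We prove the pointwise estimate. By \eqref{Jbound}, there is $L=O(\log T)$ with $J(L)\le C/T$. Lemma \ref{lem-small} then gives $\int_L^{T-L}\dd^2\le C/T$. On the two remaining intervals we use \eqref{est-A}. By the Cauchy--Schwarz inequality, $\int_0^T\dd\le C$. Moreover, some $t_1\in[T/2,2T/3]$ has $\dd(t_1)\le C/T$.

The form \eqref{norm} does not increase under $D\psi^t$. Hence its dual norm $\|\cdot\|_y$ does not decrease along solutions of $\dot y=b(y)$, $\dot P=-Dv^+(y)^\top P$. By \eqref{phase}, \eqref{P}, and \eqref{uP}, the pair $(\gamma^+,P)$ solves these equations up to errors $O(\dd)$ and $O(\dd|P|)$, respectively. Therefore
\[
\frac{d}{dt}\|P\|_{\gamma^+}^2\ge-C\dd\,\|P\|_{\gamma^+}^2.
\]
It follows that $|P(t)|\le C|P(t_1)|\le C/T$ for all $t\le t_1$. Together with \eqref{uP} and \eqref{decay}, this gives
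\begin{equation}\label{point}
|P|+|u-u^+(x)|\le\frac CT,\qquad d(x)\le C\Big(e^{-ct}+\frac1T\Big)\qquad\text{on }[0,T/2].
\end{equation}
The time-reversed estimate holds on $[T/2,T]$. Hence $\dd\le C(e^{-ct}+e^{-c(T-t)}+1/T)$. The global version follows as in Step 3 of the proof of Theorem \ref{thm-A}.

\medskip
\noindent{\bf Step 2.} We set up the averaging. The closure of $\{\vp^t\}$ in the isometry group of $g$ is a torus acting smoothly on $\MM$, and $G_t(y)$ is the restriction of a continuous function on this torus. By unique ergodicity, the averages in \eqref{def-G} converge uniformly in $y$ and in the initial time. The limit $\bar G$ is the average over the torus, so it is $C^1$ and invariant. The maps $G_t$ are equicontinuous in $y$. Consequently, if $z_T\to z$ uniformly and $z$ is continuous, then
\begin{equation}\label{avg}
G_{sT}(z_T(s))\rightharpoonup\bar G(z(s))\quad\text{weakly-$*$ in }L^\infty(ds).
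\end{equation}

Suppose that $\eta\cdot\bar G(y)\eta=0$ for some $\eta\in T_y^*\MM$. Then the nonnegative integrand vanishes identically. So $q(t):=D\pi^+(\vp^ty)^\top D\vp^t(y)^{-\top}\eta$ satisfies $B^\top q=0$. By equivariance, $q$ solves $\dot q=-(Dv^+)^\top q$, and $Dv^+=F+B\,Du^+$ on $\MM$. Thus (H2) gives $q=0$, so $\eta=0$. Hence $\bar G$ is positive definite. From now on we regard $G_t(y)$ and $\bar G(y)$ as symmetric $n\times n$ matrices with range in $T_y\MM$.

Consider any trajectory on $[0,s_1T]$, $s_1\le1$, for which $w:=u-u^+(x)$ satisfies $|w|\le C/T$. By \eqref{decay}, $d(x)\le C(e^{-ct}+1/T)$. Put $\omega(s)=Tw(sT)$ and $z_T(s)=\vp^{-sT}\gamma^+(sT)$. Let $\Theta(s)$ be the value of $D\vp^{-sT}D\pi^+B$ at $\gamma^+(sT)$, and evaluate $R$ at the same point. Then $\Theta R^{-1}\Theta^\top=G_{sT}(z_T)$. Taylor expansion in \eqref{phase} and in the left side of \eqref{legendre} gives
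\begin{equation}\label{slow}
z_T'=\Theta\omega+O\Big(e^{-csT}+\frac1T\Big),\qquad T\int_0^{s_1T}\Delta^+dt=\frac12\int_0^{s_1}\omega\cdot R\omega\,ds+O\Big(\frac1T\Big).
\end{equation}
In particular, the paths $z_T$ are uniformly Lipschitz.

To prove the uniform statements, it suffices to consider sequences $T\to\infty$ and endpoints along which $\pi^+x_0\to y_0$ and $\vp^{-T}\pi^-x_1\to y_1$. By invariance, $\rho_T\to\rho(y_0,y_1)$.

\medskip
\noindent{\bf Step 3.} We prove the lower bound for $\EE_T$. By Step 1, an optimal trajectory satisfies $|u-u^+(x)|\le C/T$ on $[0,T-\sqrt T]$ and $|u-u^-(x)|\le C/T$ on $[T/2,T]$. Also $d(x(T-\sqrt T))\le C/T$. So \eqref{split} with $t=t'=T-\sqrt T$ gives
\[
\EE_T=\II^+(T-\sqrt T)+O(T^{-3/2}).
\]
By \eqref{phase} for $\gamma^-$, the point $z_T(1-T^{-1/2})$ is within $CT^{-1/2}$ of $\vp^{-T}\pi^-x_1$. Passing to a subsequence, $z_T$ converges to a Lipschitz path $z$ from $y_0$ to $y_1$.

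For every continuous $\eta:[0,1]\to\R^n$,
\[
\tfrac12\,\omega\cdot R\omega\ge\eta\cdot\Theta\omega-\tfrac12\,\eta\cdot G_{sT}(z_T)\eta.
\]
Integrate over $[0,1-T^{-1/2}]$, use \eqref{avg} and \eqref{slow}, and take the supremum over $\eta$. This yields
\begin{equation}\label{liminf}
\liminf T\EE_T\ge\frac12\int_0^1|z'|_{\bar G^{-1}}^2ds\ge\frac12\rho(y_0,y_1)^2.
\end{equation}

\medskip
\noindent{\bf Step 4.} We prove the upper bound. Let $z_*$ be a smooth path from $y_0$ to $y_1$, and choose a continuous $\eta$ with $\bar G(z_*)\eta=z_*'$. Fix $\delta\in(0,1)$. On $[0,(1-\delta)T]$, start from $x_0$ and use the feedback defined by $\omega=R^{-1}\Theta^\top\eta$. It satisfies $|w|\le C/T$.

By \eqref{avg} and \eqref{slow}, every limit of $z_T$ solves $z'=\bar G(z)\eta$ with $z(0)=y_0$. By uniqueness, $z_T\to z_*$. Moreover,
\[
T\int_0^{(1-\delta)T}\Delta^+dt\to\frac12\int_0^{1-\delta}|z_*'|^2_{\bar G^{-1}}ds.
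\]
The endpoint $a$ of this arc lies in $\OO_1$ for large $T$. Theorem \ref{thm-C} and \eqref{e-iso} give
\[
V_{\delta T}(a,x_1)\le W^+(a)+W^-(x_1)+\frac{C\dist_g(z_*(1-\delta),y_1)^2+o(1)}{\delta T}.
\]
The first arc has cost $W^+(x_0)-W^+(a)+\int\Delta^+$. Adding the two costs, we find
\[
\limsup T\EE_T\le\frac12\int_0^1|z_*'|_{\bar G^{-1}}^2ds+C\delta\,\|z_*'\|_\infty^2.
\]
Let $\delta\to0$ and take the infimum over $z_*$. With \eqref{liminf}, this proves (1).

Both inequalities in \eqref{liminf} are therefore equalities, which proves (2). In particular, $\rho(z_T(1/3),z_T(2/3))=\rho_T/3+o(1)$. On the other hand, \eqref{phase} gives $|z_T'|\le CT\dist((x,u),\ZZ)$. This proves (3). \qed

\section{\bf Applications}\label{sec-appl}

\subsection{Exponential and non-exponential turnpikes}

We say that $\vp^t$ is exponentially mixing for a smooth invariant probability volume $\mu$ if, for some $a>0$,
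\[
\Big|\int g_0\,(g_1\circ\vp^t)\,d\mu-\int g_0\,d\mu\int g_1\,d\mu\Big|\le Ce^{-at}\|g_0\|_{C^1}\|g_1\|_{C^1},\qquad t\ge0.
\]
Geodesic flows of closed negatively curved manifolds have this property \cite{Li04}.

\begin{prop}\label{prop-e}
Let $\nu\ge1$ and $T\ge1$.
\begin{enumerate}
\item $\bar e(T)\ge c\big/\int_0^T\|D\vp^t|_{T\MM}\|^2dt$.
\item If $\vp^t$ preserves a smooth volume, then $\bar e(T)\le C/T$.
\item If $\vp^t$ is exponentially mixing, then $\bar e(T)\le Ce^{-cT}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a path $\gamma$ from $y_0$ to $y_1$, the curve $t\mapsto\vp^{T-t}\gamma(t)$ joins $\vp^Ty_0$ to $y_1$. Its speed is at most $\|D\vp^{T-t}\|\,|\dot\gamma-b(\gamma)|$. Choose $y_1$ at distance at least half the diameter of $\MM$ from $\vp^Ty_0$, and use the Cauchy--Schwarz inequality.

(2) We use an isoperimetric argument of the kind found in \cite{BIN18}. It suffices to treat large $T$. Let $\mu$ be the normalized volume. Put $A_0=\{y_0\}$, and let $A_{j+1}$ be the closed $r$-neighborhood of $\vp^1A_j$ in $\MM$. The isoperimetric inequality on $\MM$ gives
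\[
\mu(A_{j+1})^{1/\nu}\ge\min\big\{\mu(A_j)^{1/\nu}+cr,\ (2/3)^{1/\nu}\big\}.
\]
With $j_*=\lfloor T/2\rfloor$ and $r=1/(cj_*)$, we get $\mu(A_{j_*})\ge2/3$. The same holds for the set built backward from $y_1$, so the two sets meet. By \eqref{jumps}, $\bar e(T)\le\bar e(2j_*)\le Cj_*r^2\le C/T$.

(3) Take bump functions $g_i\ge0$ supported in the balls of radius $r$ about $y_i$, with $\|g_i\|_{C^1}\le C/r$ and $\int g_i\,d\mu\ge cr^\nu$. If $r=C'e^{-aT/(2\nu+2)}$ with $C'$ large, then $\int g_0\,(g_1\circ\vp^T)\,d\mu>0$. So an orbit joins the two balls in time $T$, and \eqref{jumps} gives $e_T(y_0,y_1)\le Cr^2$ for large $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-E}]
Part (1) follows from Theorem \ref{thm-A} and Proposition \ref{prop-e}(3). Part (3) follows from Theorem \ref{thm-C}; for the necessity, take $x_0,x_1\in\MM$.

For (2), suppose that \eqref{ET} holds with exponent $c$, and fix $\delta\in(0,c/2)$. The form \eqref{norm} shows that $\sup_{y\in\MM}\|D\psi^t(y)\|$ grows subexponentially as $t\to\infty$. Choose $L$ such that this supremum is at most $\frac12e^{\delta L}$ at $t=L$.

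Let $x_0,x_1\in\MM$. By \eqref{Vbound} and Lemma \ref{lem-small}, $\sup_{[0,T]}\dd\to0$ as $T\to\infty$, uniformly in the endpoints. So on every interval of length $L$, the trajectory is uniformly close to an orbit in $\MM$, and \eqref{P} is a small perturbation of the adjoint equation along that orbit. Hence $|P(t)|\le e^{\delta L}|P(t+L)|$ for large $T$. It follows that
\[
|P(t)|\le Ce^{\delta T/2}|P(T/2)|\le Ce^{-cT/4},\qquad0\le t\le T/2.
\]
Using \eqref{uP} and the time-reversed argument, we find that $\DD_T$ is exponentially small, uniformly in $x_0,x_1\in\MM$. By Theorem \ref{thm-C}, so is $\bar e(T)$. This contradicts Proposition \ref{prop-e}(1).
\end{proof}

\subsection{Optimal periodic operation}

Let $\MM$ be a periodic orbit $y(t)$ of period $\tau$. Write $\pi^\pm(x)=y(\theta^\pm(x))$ with $\theta^\pm(x)\in\R/\tau\mathbb Z$, and set
\[
\sigma^2:=\frac1\tau\int_0^\tau\big(\nabla\theta^+\cdot BR^{-1}B^\top\nabla\theta^+\big)(y(t))\,dt.
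\]
Under (H1) and (H2) alone, Theorem \ref{thm-D} gives
\[
V_T(x_0,x_1)=W^+(x_0)+W^-(x_1)+\frac{\dist\big(\theta^+(x_0)+T-\theta^-(x_1),\,\tau\mathbb Z\big)^2}{2\sigma^2T}+o\Big(\frac1T\Big).
\]
The third term oscillates with the horizon. By Theorem \ref{thm-D}(3), inequality \eqref{ET} fails as $T\to\infty$ for every fixed pair of endpoints near the orbit.

For example, suppose that near a circle the problem reads $\dot\theta=1+r$, $\dot r=u$, $\ell=\frac12(r^2+u^2)$. Then $W^\pm=r^2/2$, $\theta^\pm=\theta\pm r$, and $\sigma=1$. The control does not act on $\theta$ directly. The optimal trajectory corrects its phase by running on a neighboring circle at distance $O(1/T)$.

\subsection{Receding horizon control}

Consider the following scheme. At each integer time, minimize $\int_0^T\ell_0$ from the current state with a free endpoint, and apply the first unit of time of a minimizing control. For steady states, this scheme is nearly optimal \cite{Gr13}. For periodic regimes in discrete time, it can fail to be so \cite{MG16}. In continuous time we have the following result.

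\begin{cor}
Assume {\bf(H1)}--{\bf(H4)}. Suppose that $S$ is bounded below and that the free endpoint problem has a minimizer for initial states near $\MM$. Put $\omega_T=\bar e(T/2)+e^{-cT}$, or $\omega_T=T^{-2}$ if $\vp^t$ is isometric. For large $T$, every closed-loop trajectory starting close enough to $\MM$ satisfies
\[
\limsup_{t\to\infty}d(x(t))^2\le C\omega_T,\qquad\limsup_{t\to\infty}\frac1t\int_0^t\ell_0(x,u)\le\bar\ell+C\omega_T.
\]
\end{cor}

\begin{proof}
Choose $r>0$ with $\{W^+\le r\}\subset\OO_1$, and let the current state lie in this set. Comparison with the orbit of $v^+$ shows that a minimizer has $\int_0^T\ell\le K$, with $K$ independent of $T$. So it visits $\OO_1$ at some time $t_1\ge T-T_K$.

Apply Theorem \ref{thm-C} on $[0,t_1]$, or \eqref{point} in the isometric case. This gives $\int_0^1\Delta^+\le C\omega_T$. By \eqref{decay}, the closed loop satisfies
\[
W^+(x(j+1))\le e^{-c}W^+(x(j))+C\omega_T.
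\]
For large $T$, it therefore remains in $\{W^+\le r\}$ at all integer times, and the first estimate follows. By \eqref{verif}, $\int_0^j\ell\le W^+(x(0))+Cj\omega_T$. Since $S$ is bounded near $\MM$, the second estimate follows.
\end{proof}

\appendix

\section{\bf Results from hyperbolic dynamics}\label{app}

A linear flow $\Psi^t$ on a vector bundle is \emph{hyperbolic with rate} $\alpha$ if there is a continuous invariant splitting $E^s\oplus E^u$ such that $\|\Psi^t|_{E^s}\|+\|\Psi^{-t}|_{E^u}\|\le Ce^{-\alpha t}$ for $t\ge0$.

\begin{thm}[Quadratic form criterion; see \cite{Le80,Wo01}]\label{app-form}
Let $\Psi^t$ be a continuous linear flow on a vector bundle over a compact base. Let $\mathcal Q$ be a continuous nondegenerate quadratic form of constant signature such that $\mathcal Q(\Psi^1v)-\mathcal Q(v)\ge c|v|^2$ for all $v$. Then $\Psi^t$ is hyperbolic. The ranks of $E^s$ and $E^u$ are the negative and positive indices of $\mathcal Q$, respectively.
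\end{thm}

\begin{thm}[\cite{Fe71,Fe77,HPS77}]\label{app-nhim}
Let $\Lambda$ be a compact smooth invariant manifold of a smooth local flow $\Phi^t$. Suppose that $T\Lambda$ has an invariant complement $E^s\oplus E^u$ on which $D\Phi^t$ is hyperbolic with rate $\alpha$. Suppose also that $\|D\Phi^t|_{T\Lambda}\|\le Ce^{\beta_0|t|}$, with $\alpha>3\beta_0$.

Then $\Lambda$ has arbitrarily small forward invariant local stable manifolds $\widehat\WW$ of class $C^2$, tangent to $T\Lambda\oplus E^s$ along $\Lambda$. Such a manifold contains every point whose forward orbit stays sufficiently close to $\Lambda$. There is a $C^2$ map $\hat\pi:\widehat\WW\to\Lambda$ such that, for each $\alpha'<\alpha$,
\[
\dist(\Phi^tz,\Phi^t\hat\pi z)\le Ce^{-\alpha't},\qquad z\in\widehat\WW,\ t\ge0.
\]
\end{thm}

\end{document}
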